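# Optimal Spectral Compression at Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** At ergodicity-breaking transitions, about $\mathcal D^{d_2}$ of the $\mathcal D$ energy levels were recently found, numerically, to reproduce the decay of the survival probability. Here we determine how far the spectrum can be compressed. For any bounded Hamiltonian and any initial state, we prove that the number of sharp levels needed at fixed relative accuracy is, up to constants, the inverse of the time-averaged survival probability. This barrier disappears once levels may have widths. For a multifractal spectral measure, we construct $\mathcal D^{f(\alpha_2)+o(1)}$ resonances that reproduce the survival amplitude on all time scales, where $f(\alpha_2)=2\alpha_2-d_2<d_2$. We also prove that no linear model, Hermitian or not, attains a smaller exponent. The results hold in infinite systems as well, with $\mathcal D$ replaced by the longest time of interest.

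---

*Introduction.—* A basic measure of the complexity of a quantum evolution is the size of the smallest model that reproduces it. A localized state needs a few energy levels. A state with a smooth spectral density needs a few damped modes. Critical states belong to neither class. They are multifractal [1], and their survival probability decays as $t^{-d_2}$, where $d_2<1$ is a fractal dimension [2–4].

Altshuler and Kravtsov proposed that this decay originates in a sparse, Cantor-like subset of levels [5]. Jiricek *et al.* [6] turned the proposal into a compression scheme. They kept the $1/I_2\sim\mathcal D^{d_2}$ levels of largest overlap with the initial state, where $I_2$ is the inverse participation ratio, and gave them equal weights. In four critical models, the spectral form factor (SFF) of these levels closely followed the averaged survival probability. That evidence is numerical, and it leaves open both the error of the scheme and the optimality of $d_2$. Rigorous bounds exist for the related problem of representing a bath by damped modes [7,8]. They assume a spectral density that is analytic apart from isolated singularities, which excludes criticality.

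In this Letter, we find the optimal compression. For a multifractal spectral measure, the minimal numbers of sharp levels and of resonances are

$$
M_{\rm sharp}=\mathcal D^{\,d_2+o(1)},\qquad M_{\rm res}=\mathcal D^{\,f(\alpha_2)+o(1)},\tag{1}
$$

where $f(\alpha)$ is the singularity spectrum and $f(\alpha_2)<d_2$. It is classical that $\mathcal D^{f(\alpha_2)}$ weights dominate the static quantity $I_2$ [9]. Those weights carry a vanishing total probability, so they cannot describe the decay by themselves. We show that the same number of suitably broadened levels describes the whole evolution, and that no linear model does substantially better.

*Survival probability and accuracy.—* Let $\mu$ be the spectral measure of a bounded Hamiltonian $\hat H$ in a state $|\nu\rangle$, with energies shifted and scaled so that $\mu$ lives on $[0,1)$. In a finite system, $\mu$ gives weights $p_j$ to the distinct eigenvalues, and $I_q=\sum_jp_j^q$. We also allow $\mathcal D=\infty$. The survival amplitude and probability are

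$$
A(t)=\int e^{-ixt}\,d\mu(x),\qquad R(t)=|A(t)|^2 .
$$

We use the time average $\langle F\rangle_T=T^{-1}\int_0^\infty e^{-t/T}F(t)\,dt$ and the norm $\|a\|_T^2=\langle|a|^2\rangle_T$. The averaged survival probability is

$$
C(T)=\|A\|_T^2=\iint k_T(x-y)\,d\mu(x)\,d\mu(y),\qquad k_T(x)=\frac1{1+T^2x^2}.\tag{2}
$$

It decreases from $1$ to $C(\infty)=I_2$.

Fix $0<\epsilon<1$ and a horizon $T_*\ge1$, where $T_*=\infty$ is allowed for finite $\mathcal D$. We call a function $\tilde A$ *accurate* if

$$
\|A-\tilde A\|_T\le\epsilon\,\|A\|_T\quad\text{for all finite }T\le T_*.\tag{3}
$$

The error is relative, so the requirement stays meaningful as $R$ decays. By the Cauchy–Schwarz inequality, $\tilde R=|\tilde A|^2$ then obeys

$$
\big\langle|R-\tilde R|\big\rangle_T\le\epsilon(2+\epsilon)\,C(T).\tag{4}
$$

An accurate model therefore captures the power law, its prefactor, and the temporal fluctuations of the individual sample.

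Let $M_{\rm res}$ be the least $M$ for which there is an accurate model

$$
\tilde A(t)=\sum_{j=1}^Mw_j\,e^{-ix_jt-\Gamma_jt},\qquad x_j\in\mathbb R,\quad w_j,\Gamma_j\ge0,\quad\sum_jw_j=1.\tag{5}
$$

We define $M_{\rm sharp}$ in the same way with all $\Gamma_j=0$. Finally, $M_{\rm lin}$ refers to general *linear models* $\tilde A(t)=\langle u|e^{-iH_{\rm eff}t}|v\rangle$, with any complex $M\times M$ matrix $H_{\rm eff}$ and any vectors $u,v$. These include truncated Krylov chains and coupled pseudomodes. Clearly $M_{\rm lin}\le M_{\rm res}\le M_{\rm sharp}$.

We state all results for a single Hamiltonian. Appendix F extends them to disorder averages.

*The sampling procedure.—* We first select sharp levels by their cumulative weight. With $F(x)=\mu((-\infty,x])$, set

$$
x_j=\inf\Big\{x:\ F(x)\ge\frac{j-1/2}{M}\Big\},\qquad w_j=\frac1M .\tag{6}
$$

This is systematic sampling [10]. In a finite system each $x_j$ is an eigenvalue, and levels of large weight are selected repeatedly. The function $\tilde R$ is the normalized SFF of the selected levels, counted with multiplicity.

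**Theorem 1.** *For every $\mu$, $M$ and $T$, the levels (6) satisfy $\|A-\tilde A\|_T^2\le2/M$. Moreover,*

$$
\frac{1}{(1+\epsilon)^2\,C(T_*)}\le M_{\rm sharp}\le\Big\lceil\frac{2}{\epsilon^2\,C(T_*)}\Big\rceil .\tag{7}
$$

The proof is in Appendix B. With the budget $M\approx1/I_2$ of Ref. [6], the relative error is $O(\sqrt{I_2/C(T)})$. It vanishes throughout the power-law window $C(T)\gg I_2$. Thus the relation between the survival probability and a truncated SFF, proposed in Refs. [5,6], holds in every model when the levels are chosen by Eq. (6). Equation (7) also shows that sharp levels cannot lower the exponent $d_2$.

*The broadening procedure.—* Most of the sampled levels are needed only to make the early signal dephase. A level with a width decays on its own, and can replace many of them.

Divide $[0,1)$ into half-open dyadic boxes $B$ of width $2^{-n}$, which we call generation $n$, and let

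$$
Z_q(n)=\sum_B\mu(B)^q,\qquad\Omega_q(n)=\left[\frac{Z_q(n)^2}{Z_2(n)^q}\right]^{1/(2-q)}.\tag{8}
$$

In a finite system, generation $n=\infty$ consists of the individual levels, so $Z_q(\infty)=I_q$. The quantity $\ln\Omega_q$ is the Rényi entropy of order $q/2$ of the distribution $\mu(B)^2/Z_2$. It does not increase with $q$, and $\Omega_1=1/Z_2$.

Fix $1\le q<2$, and set $\delta=10^{-5}\epsilon^3$ and $n_*=\lceil\log_2(6T_*/\epsilon)\rceil$. The construction has three steps.

1. Group the generations $0\le n\le n_*$ by the integer part of $\log_{1+\delta}[Z_2(n)/Z_2(n_*)]$. Call the last generation of each group a *checkpoint*.
2. At a checkpoint $n$, call a box *heavy* if $\mu(B)>\theta_n$, where $\theta_n^{2-q}=\delta Z_2(n)/Z_q(n)$.
3. Assign each energy to the smallest heavy box containing it, or to $[0,1)$ if there is none. Replace the weight assigned to a box by one resonance at its midpoint, with $\Gamma$ equal to half the box width.

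No weight is discarded. Each part of the spectrum is resolved down to the last scale on which it contributes appreciably to $C(T)$.

**Theorem 2.** *For every $\mu$, this construction is accurate, and*

$$
M_{\rm res}\le1+\delta^{-2/(2-q)}\Big[1+2\ln\frac1{Z_2(n_*)}\Big]\max_{n\le n_*}\Omega_q(n).\tag{9}
$$

The proof is in Appendix C. Selecting dyadic boxes by thresholds is a standard tool of adaptive approximation [11], whose cost was related to the sums $Z_q$ in Ref. [12]. The additional difficulty here is that a single model must have a small relative error on every time scale.

*Optimality of the compression.—* Complex weights or couplings between modes might conceivably compress further. To bound their effect, define the smoothed box sums

$$
Y_q(T)=\int\Big[\int k_T(x-y)\,d\mu(y)\Big]^{q-1}d\mu(x),
$$

and the probability density $\varrho(r)=3(r-1)^2/r^4$ on $r\ge1$.

**Theorem 3.** *Suppose a linear model of dimension $M$ satisfies $\|A-\tilde A\|_T\le\epsilon\|A\|_T$ at a single time $T$. Then, for every $q>2$,*

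$$
M^{1-2/q}\ \ge\ \frac{(1-\epsilon^2)\,C(T)}{\int_1^\infty\varrho(r)\,Y_q(T/r)^{2/q}\,dr}.\tag{10}
$$

The proof, in Appendix D, builds on the classical link between sums of exponentials and Hankel operators of finite rank [13].

Theorems 1–3 assume no scaling. We now apply them to a critical system, or to a sequence of such systems, with $\Lambda=\min(T_*,\mathcal D)\to\infty$. By multifractal scaling we mean that, for each $q$ in an interval $[1,q_0]$ with $q_0>2$,

$$
Z_q(n)=\min(2^n,\mathcal D)^{-\tau_q}\,\Lambda^{o(1)}\quad\text{uniformly in }n\le n_*.\tag{11}
$$

As usual, $d_2=\tau_2$, $\alpha_q=d\tau_q/dq$, and $f(\alpha_q)=q\alpha_q-\tau_q$.

**Theorem 4.** *Assume Eq. (11), with $d_2<1$ and $\tau_q$ differentiable at $q=2$. Then, for every fixed $0<\epsilon<1$,*

$$
M_{\rm sharp}=\Lambda^{d_2+o(1)},\qquad M_{\rm res}=\Lambda^{f(\alpha_2)+o(1)},\qquad M_{\rm lin}=\Lambda^{f(\alpha_2)+o(1)}.\tag{12}
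$$

*Moreover, $f(\alpha_2)<d_2$ unless $\tau_q$ is linear on $[1,2]$.*

The reason is that Eqs. (9) and (10) both produce the exponent

$$
\varphi(q)=\frac{q\tau_2-2\tau_q}{2-q},\tag{13}
$$

the first for $q<2$ and the second for $q>2$. The two bounds meet at $f(\alpha_2)$ as $q\to2$; see Appendix E.

*Models.—* We first consider two models in which Eq. (11) holds rigorously, so that Eq. (12) is unconditional.

The first consists of $L$ qubits in hierarchical fields,

$$
\hat H=\sum_{j=1}^L2^{-j}\,\hat\Pi_j .\tag{14}
$$

Here $\hat\Pi_j$ is a rank-one projector on qubit $j$, and $|\nu\rangle$ is a product state with $\langle\nu|\hat\Pi_j|\nu\rangle=p\in(0,1/2)$. The binary digits of the energy are independent, so $Z_q(n)=[p^q+(1-p)^q]^{\min(n,L)}$. With $h$ the binary entropy in bits, this gives

$$
d_2=-\log_2[p^2+(1-p)^2],\qquad f(\alpha_2)=h\Big(\frac{p^2}{p^2+(1-p)^2}\Big).
$$

The second model is disordered. Let $e^{2\pi i\hat H}$ be the five-diagonal (CMV) unitary on a half-line whose Verblunsky coefficients $a_j$, $j\ge0$, are independent and rotation invariant, with $|a_j|^2\sim\mathrm{Beta}(1,\beta(j+1)/2)$ and $\beta>2$. Chhaibi and Najnudel proved that the spectral measure of the first site is distributed as normalized Gaussian multiplicative chaos with $\gamma=\sqrt{2/\beta}$ [14]. Known properties of this measure [15] give Eq. (11) almost surely (Appendix G), with

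$$
\tau_q=\begin{cases}(q-1)(1-\gamma^2q),&1\le q\le1/\gamma,\\ q(1-\gamma)^2,&q\ge1/\gamma.\end{cases}\tag{15}
$$

At $\beta=8$, for example, one needs $T_*^{1/2+o(1)}$ sharp levels but only $T_*^{o(1)}$ resonances.

For the four models of Ref. [6], Theorems 1–3 apply as they stand, but we have not proved Eq. (11). It expresses the equality of spectral and wavefunction exponents, which is supported by scaling arguments and by simulations of network models [16]. Assuming it, published wavefunction exponents give the gain.

For power-law random banded and ultrametric matrices at strong multifractality, $\tau_q\propto\Gamma(q-\frac12)/\Gamma(q-1)$ to leading order [17,18]. Hence $\alpha_2=(2-2\ln2)d_2$ and $f(\alpha_2)=(3-4\ln2)d_2$. For the 3D Anderson model, the central values of Ref. [19] correspond to $3d_2\approx1.25$ and $3\alpha_2\approx0.72$, with a large uncertainty in the latter.

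| Model | Sharp levels: $d_2$ | Resonances: $f(\alpha_2)$ | Eq. (11) |
|---|---|---|---|
| Eq. (14), $p=1/7$ | $0.405$ | $0.179$ | exact |
| Random CMV, $\beta>8$ | $1-4/\beta$ | $1-8/\beta$ | almost sure |
| Random CMV, $2<\beta\le8$ | $2(1-\sqrt{2/\beta})^2$ | $0$ | almost sure |
| Banded or ultrametric, $d_2\ll1$ | $d_2$ | $\approx0.227\,d_2$ | assumed |
| 3D Anderson | $\approx0.42$ | $\approx0.06$ | assumed |

*Test of the largest-weight truncation.—* Finally, we show that the selection rule of Ref. [6] has no guarantee like Theorem 1. Apply that rule to Eq. (14), and let $\tilde C(T)$ be the time-averaged truncated SFF. We prove in Appendix H that for each $0<s<1$ there is a $g(s)>0$ with

$$
\tilde C(\mathcal D^s)/C(\mathcal D^s)\ge\mathcal D^{\,g(s)-o(1)}.\tag{16}
$$

The truncated SFF thus overshoots by a power of $\mathcal D$ inside the scaling window, although it has the right initial and final values. For $p=1/7$ and $L\to\infty$, it decays no faster than about $T^{-0.23}$, while $C(T)\sim T^{-0.41}$.

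This example does not contradict the finite-size data of Ref. [6], which concern other models. It shows that the agreement seen there does not follow from multifractal scaling alone.

*Conclusions.—* Under multifractal scaling, the cost of reproducing a survival amplitude has the exponent $d_2$ for sharp levels and $f(\alpha_2)$ for arbitrary linear models. Independent resonances with positive weights attain the smaller exponent. The gap $d_2-f(\alpha_2)=2(d_2-\alpha_2)$ vanishes for monofractals, so multifractality is what permits the further compression.

The gain is asymptotic, and we have not optimized the constants in Eq. (9). Like the scheme of Ref. [6], our constructions take the spectral weights as input. The lower bound (10) concerns the amplitude, and it remains open whether a model of $R(t)$ alone can be smaller.

---

## End Matter

*Appendix A: Box sums and time averages.—* Let $\sigma$ be a positive measure with weights $\sigma_i$ in boxes of width $b$. For $x$ in box $i$,

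$$
\int k_T(x-y)\,d\sigma(y)\le\sum_jc_j\sigma_{i+j},
$$

where $c_0=1$ and $c_{\pm j}=[1+T^2b^2(j-1)^2]^{-1}$ for $j\ge1$. Comparison with an integral gives $\sum_jc_j\le3+\pi/(Tb)$. The Hölder and Young inequalities then yield, for $q\ge2$,

$$
\int\Big[\int k_T(x-y)\,d\sigma(y)\Big]^{q-1}d\sigma(x)\le\Big(3+\frac{\pi}{Tb}\Big)^{q-1}\sum_i\sigma_i^q.\tag{A1}
$$

Keeping only pairs within the same box gives

$$
\iint k_T\,d\sigma\,d\sigma\ge\frac{\sum_i\sigma_i^2}{1+T^2b^2}.\tag{A2}
$$

Let $n_T=\max(0,\lfloor\log_2T\rfloor)$. These bounds, together with $Y_q\le1$ for $T<1$, give

$$
\tfrac15Z_2(n_T)\le C(T)\le7Z_2(n_T),\qquad Y_q(T)\le7^{q-1}Z_q(n_T).\tag{A3}
$$

The first relation is the familiar one of Ref. [3].

*Appendix B: Proof of Theorem 1.—* Let $\tilde\mu$ be the measure defined by Eq. (6). Its distribution function is $\lfloor MF+\frac12\rfloor/M$, which differs from $F$ by at most $1/(2M)$. Hence $\sigma=\mu-\tilde\mu$ obeys $|\sigma(J)|\le1/M$ for every interval $J$. The superlevel sets of $k_T$ are intervals, so

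$$
\Big|\int k_T(x-y)\,d\sigma(y)\Big|=\Big|\int_0^1\sigma\{y:k_T(x-y)>s\}\,ds\Big|\le\frac1M .
$$

Since $\sigma$ has total variation at most 2, we obtain $\|A-\tilde A\|_T^2=\iint k_T\,d\sigma\,d\sigma\le2/M$. The upper bound in Eq. (7) follows because $C$ is nonincreasing.

Conversely, $k_T\ge0$ implies that every sharp model has $\|\tilde A\|_T^2\ge\sum_jw_j^2\ge1/M$. Accuracy gives $\|\tilde A\|_T^2\le(1+\epsilon)^2C(T)$. Letting $T\to T_*$ proves the lower bound. ∎

*Appendix C: Proof of Theorem 2.—* The sum $Z_2(n)$ is nonincreasing, and in a finite system it tends to $I_2>0$. Every group in step 1 therefore has a last member. There are at most $1+(2/\delta)\ln[1/Z_2(n_*)]$ checkpoints. At each of them, the number of heavy boxes is at most

$$
Z_q(n)\,\theta_n^{-q}=\delta^{-q/(2-q)}\,\Omega_q(n).
$$

This proves the count in Eq. (9). The remaining boxes obey

$$
\sum_{B\text{ not heavy}}\mu(B)^2\le\theta_n^{2-q}Z_q(n)=\delta Z_2(n).\tag{C1}
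$$

To prove accuracy, let $n(x)$, $E_x$ and $\Gamma_x$ be the generation, midpoint and half-width of the box to which $x$ is assigned. Then $|x-E_x|\le\Gamma_x$. Put $a_x(t)=e^{-ixt}$ and $b_x(t)=e^{-iE_xt-\Gamma_xt}$, so that $A=\int a_x\,d\mu$ and $\tilde A=\int b_x\,d\mu$. Write $(a,b)=\langle a\bar b\rangle_T$.

Fix $T\le T_*$, and set $\eta=1/T$ and $\kappa=\epsilon/6$. Let $m\ge0$ be the least integer with $2^{-m}\le\kappa\eta$, so that $m\le n_*$. Call $x$ *fine* if $n(x)\ge m$, and *coarse* otherwise. Split $A=A_{\rm f}+A_{\rm c}$ and $\tilde A=\tilde A_{\rm f}+\tilde A_{\rm c}$ accordingly.

**(i) The fine part is reproduced.** For fine $x,y$, let

$$
z=\eta+i(x-y),\quad u=\Gamma_x+i(E_x-x),\quad v=\Gamma_y-i(E_y-y).
$$

Direct integration gives

$$
(a_x-b_x,\,a_y-b_y)=\eta\Big[\frac1z-\frac1{z+u}-\frac1{z+v}+\frac1{z+u+v}\Big]
=\int_0^1\!\!\int_0^1\frac{2\eta uv\,ds\,ds'}{(z+su+s'v)^3}.
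$$

Here $|u|,|v|\le\kappa\eta/\sqrt2$, so $|z+su+s'v|\ge|z|/2$. The modulus of the expression is at most $8\kappa^2\eta^3/|z|^3\le8\kappa^2k_T(x-y)$. Integrating over $x$ and $y$,

$$
\|A_{\rm f}-\tilde A_{\rm f}\|_T^2\le8\kappa^2C(T)\le\tfrac14\epsilon^2C(T).\tag{C2}
$$

If $m=0$, there is no coarse part and the proof is complete. Assume from now on that $m\ge1$, so that $2^{-m}>\kappa\eta/2$.

**(ii) The exact coarse part is small.** Let $Z_2^{\rm c}$ be the box sum of $\mu$ restricted to coarse energies. Let $\ell\ge m$ be the checkpoint of the group containing $m$. No coarse energy lies in a heavy box of generation $\ell$, so Eq. (C1) gives $Z_2^{\rm c}(\ell)\le\delta Z_2(\ell)$.

The difference $Z_2(m)-Z_2(\ell)$ is the weight of pairs that share a box in generation $m$ but not in generation $\ell$. It is at most $\delta Z_2(\ell)$ by step 1, and restricting $\mu$ can only reduce it. Therefore

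$$
Z_2^{\rm c}(m)\le2\delta Z_2(\ell)\le2\delta Z_2(m)\le4\delta\,C(T),
$$

where the last step uses Eq. (A2). Equation (A1) with $q=2$ now gives

$$
\|A_{\rm c}\|_T^2\le\Big(3+\frac{2\pi}{\kappa}\Big)4\delta\,C(T)\le\frac{164\,\delta}{\epsilon}\,C(T).\tag{C3}
$$

**(iii) Broadening keeps it small.** With $P(a,x)=a/(a^2+x^2)$ and $a=\eta+\Gamma_x$, we have

$$
{\rm Re}\,(b_x,b_y)=\eta P(a+\Gamma_y,E_x-E_y),\qquad{\rm Re}\,(b_x,a_y)=\eta P(a,E_x-y)>0 .
$$

If $\Gamma_y\le\Gamma_x$, then $a+\Gamma_y\le2a$ and

$$
a^2+(E_x-y)^2\le a^2+2\Gamma_y^2+2(E_x-E_y)^2\le2\big[(a+\Gamma_y)^2+(E_x-E_y)^2\big].
$$

Thus ${\rm Re}\,(b_x,b_y)\le4\,{\rm Re}\,(b_x,a_y)$ for such pairs. Integrating over coarse $x,y$ and using symmetry,

$$
\|\tilde A_{\rm c}\|_T^2\le2\iint_{\Gamma_y\le\Gamma_x}{\rm Re}\,(b_x,b_y)\,d\mu\,d\mu\le8\,{\rm Re}\,(\tilde A_{\rm c},A_{\rm c}).
$$

Hence $\|\tilde A_{\rm c}\|_T\le8\|A_{\rm c}\|_T$. By Eq. (C3),

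$$
\|A_{\rm c}-\tilde A_{\rm c}\|_T\le9\sqrt{164\,\delta/\epsilon}\;\|A\|_T<\tfrac12\epsilon\|A\|_T .
$$

Together with Eq. (C2), this proves Eq. (3). ∎

*Appendix D: Proof of Theorem 3.—* For a function $a$ and $\lambda>0$, let $\mathsf H_\lambda[a]$ be the operator on $L^2(0,\infty)$ with kernel

$$
\lambda^2\sqrt{ts}\;e^{-\lambda(t+s)/2}\,a(t+s).
$$

We write $\|\cdot\|_{S_q}$ for Schatten norms. The identities $\int_0^ut(u-t)\,dt=u^3/6$ and $\int_\eta^\infty(\lambda-\eta)^2e^{-\lambda u}d\lambda=2e^{-\eta u}/u^3$, with $\eta=1/T$, give

$$
\langle a\bar b\rangle_T=\int_1^\infty\varrho(r)\,{\rm Tr}\big(\mathsf H_{r/T}[a]\,\mathsf H_{r/T}[b]^\dagger\big)\,dr.\tag{D1}
$$

**(i) The model has low rank.** Since $\|\tilde A\|_T<\infty$, the operator $\mathsf H_\lambda[\tilde A]$ is Hilbert–Schmidt for $\lambda>1/T$. Moreover,

$$
\tilde A(t+s)=\sum_{j=1}^M\langle u|e^{-iH_{\rm eff}t}|j\rangle\langle j|e^{-iH_{\rm eff}s}|v\rangle .
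$$

Every restriction of the kernel to a bounded square therefore has rank at most $M$. These restrictions converge in norm, so ${\rm rank}\,\mathsf H_\lambda[\tilde A]\le M$.

**(ii) The exact operator has a small Schatten norm.** The vectors $e_x(t)=\lambda\sqrt t\,e^{-\lambda t/2-ixt}$ are normalized, and $|\langle e_x|e_y\rangle|=k_{1/\lambda}(x-y)$. Define $V:L^2(\mu)\to L^2(0,\infty)$ by $V\phi=\int\phi(x)e_x\,d\mu(x)$, and define $\bar V$ likewise with $\bar e_x$. Then $\mathsf H_\lambda[A]=V\bar V^\dagger$. Since $V$ and $\bar V$ have the same singular values, Hölder's inequality gives $\|\mathsf H_\lambda[A]\|_{S_q}\le\|G\|_{S_q}$, where $G=V^\dagger V$.

Let $W$ be multiplication by $W(x)=\int k_{1/\lambda}(x-y)\,d\mu(y)$. The inequality $2|\phi(x)\phi(y)|\le|\phi(x)|^2+|\phi(y)|^2$ shows that $0\le G\le W$. For a normalized eigenvector $\phi_k$ of $G$ with eigenvalue $g_k$, Jensen's inequality gives

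$$
g_k^{q-1}\le\langle\phi_k|W|\phi_k\rangle^{q-1}\le\langle\phi_k|W^{q-1}|\phi_k\rangle .
$$

Multiplying by $g_k$ and summing, we find ${\rm Tr}\,G^q\le{\rm Tr}(VW^{q-1}V^\dagger)=\int W^{q-1}d\mu$. Therefore

$$
\|\mathsf H_\lambda[A]\|_{S_q}\le Y_q(1/\lambda)^{1/q}.\tag{D2}
$$

This is an explicit one-sided form of Luecking's trace-ideal estimate [20].

**(iii) Comparison.** By (i) and von Neumann's trace inequality, only the $M$ largest singular values of $\mathsf H_\lambda[A]$ enter its overlap with $\mathsf H_\lambda[\tilde A]$. Hölder's inequality and Eq. (D2) yield

$$
\big|{\rm Tr}\big(\mathsf H_\lambda[A]\,\mathsf H_\lambda[\tilde A]^\dagger\big)\big|\le M^{1/2-1/q}\,Y_q(1/\lambda)^{1/q}\,\|\mathsf H_\lambda[\tilde A]\|_{S_2}.
$$

Insert this into Eq. (D1), apply Cauchy–Schwarz in $r$, and use Eq. (D1) again with $a=b=\tilde A$:

$$
\big|\langle A\bar{\tilde A}\rangle_T\big|^2\le M^{1-2/q}\,\|\tilde A\|_T^2\int_1^\infty\varrho(r)\,Y_q(T/r)^{2/q}\,dr.\tag{D3}
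$$

The distance from $A$ to the line spanned by $\tilde A\ne0$ is at most $\epsilon\|A\|_T$. The left side of Eq. (D3) is therefore at least $(1-\epsilon^2)\,C(T)\,\|\tilde A\|_T^2$. ∎

*Appendix E: Proof of Theorem 4.—* Equations (11) and (A3) give $C(T_*)=\Lambda^{-d_2+o(1)}$, so Theorem 1 determines $M_{\rm sharp}$.

For fixed $q<2$, Eq. (11) gives $\Omega_q(n)=\min(2^n,\mathcal D)^{\varphi(q)}\Lambda^{o(1)}$. Here $\varphi(q)\ge0$ because $\Omega_q\ge1$. Also $1/Z_2(n_*)\le\min(2^{n_*},\mathcal D)\le12\Lambda/\epsilon$. Theorem 2 thus yields $M_{\rm res}\le\Lambda^{\varphi(q)+o(1)}$.

Next take $q>2$ so close to 2 that $2\tau_q/q<1$, which is possible because $d_2<1$. We use Theorem 3 at $T=\Lambda$. Equations (11) and (A3) give

$$
C(\Lambda)=\Lambda^{-\tau_2+o(1)},\qquad Y_q(\Lambda/r)\le\Lambda^{o(1)}(2r/\Lambda)^{\tau_q},
$$

uniformly in $r\ge1$. The integral $\int\varrho(r)\,r^{2\tau_q/q}dr$ converges. Hence $M_{\rm lin}^{1-2/q}\ge\Lambda^{2\tau_q/q-\tau_2-o(1)}$, that is, $M_{\rm lin}\ge\Lambda^{\varphi(q)-o(1)}$.

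Let $\Lambda\to\infty$ first, and then $q\to2$ from either side. Since $\varphi(q)\to2\alpha_2-\tau_2$ and $M_{\rm lin}\le M_{\rm res}$, Eq. (12) follows. Finally, $\tau_q$ is concave and $\tau_1=0$. Thus $\alpha_2\le\tau_2$, with equality only if $\tau_q$ is linear on $[1,2]$. ∎

*Appendix F: Disorder averages.—* Let the model depend on the sample and have $M\ge1$. Replace $C$, $Z_q$, $Y_q$, $M$ and the squared error by their ensemble averages, denoted by $\mathbb E$. Theorems 1–3 remain valid, for the following reasons.

- In Theorem 1, the upper bound holds sample by sample. The lower bound uses $\mathbb E(1/M)\ge1/\mathbb EM$.
- In Theorem 2, define checkpoints and thresholds from $\mathbb EZ_q$. The count and Eqs. (C1) and (C3) hold on average. Steps (i) and (iii) hold sample by sample.
- In Theorem 3, apply the distance argument to the inner product $\mathbb E\langle a\bar b\rangle_T$. Then use Eq. (D3), Cauchy–Schwarz, and $\mathbb E[M^{1-2/q}Y_q^{2/q}]\le(\mathbb EM)^{1-2/q}(\mathbb EY_q)^{2/q}$.

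Averaged exponents can give $f(\alpha_2)<0$. The proof of Theorem 4 then goes through with the exponent $\max\{f(\alpha_2),0\}$.

*Appendix G: Box sums of the random CMV model.—* The random normalization does not affect exponents. We use two known properties of the unnormalized chaos measure, valid for $1\le q<1/\gamma$ with $\tau_q$ from Eq. (15) [15]:

- (a) The mass of an arc of length $b$ has $q$th moment $O(b^{1+\tau_q})$.
- (b) Almost surely, the points of local dimension $\alpha_q$ form a set of Hausdorff dimension $f(\alpha_q)=1-\gamma^2q^2$.

Property (a), Markov's inequality and the Borel–Cantelli lemma give $Z_q(n)\le2^{-n\tau_q+o(n)}$.

For the converse, fix a small $\xi>0$. For all large $n$, at least $2^{n[f(\alpha_q)-\xi]}$ boxes have weight above $2^{-n(\alpha_q+\xi)}$. Otherwise these boxes and their neighbors, taken along a subsequence, would provide covers contradicting (b). This gives the matching lower bound on $Z_q$.

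For $q\ge1/\gamma>q'$, we then have $2^{-nq\alpha_{q'}-o(n)}\le Z_q(n)\le Z_{q'}(n)^{q/q'}$. Letting $q'\to1/\gamma$ completes Eq. (15). By monotonicity in $q$, it suffices to treat countably many values of $q$.

*Appendix H: The largest-weight rule for Eq. (14).—* Label the levels by binary strings of length $L$. The weight of a level decreases with its number of ones. The $M={\rm round}(2^{d_2L})$ retained strings therefore comprise all those with at most $k$ ones, and possibly some with $k+1$. By Stirling's formula, $k/L\to x_0\in(0,1/2)$, where $h(x_0)=d_2$.

A box of generation $n$ fixes the first $n$ digits. Counting only boxes with $j$ ones among these digits, and strings with $k$ ones in total, the truncated box sum obeys

$$
\tilde Z_2(n)\ge M^{-2}\binom nj\binom{L-n}{k-j}^2 .
$$

Take $n=\lfloor sL\rfloor$ and $j/n\to x_0-(1-s)\xi$, with $\xi$ small. Then $\tilde Z_2(n)\ge\mathcal D^{\psi(\xi)-o(1)}$, where

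$$
\psi(\xi)=s\,h\big(x_0-(1-s)\xi\big)+2(1-s)\,h(x_0+s\xi)-2h(x_0).
$$

We have $\psi(0)=-sd_2$ and $\psi'(0)=s(1-s)h'(x_0)>0$. A small $\xi>0$, together with Eq. (A3), proves Eq. (16).

Now fix $n$ and let $L\to\infty$. The strings with exactly $k$ ones remain a finite fraction of those retained. Their first $n$ digits become independent, each with mean $x_0$. Hence

$$
\liminf_{L\to\infty}\tilde C(T)\ge c\,T^{-\tilde d},\qquad\tilde d=-\log_2[x_0^2+(1-x_0)^2]<d_2,
$$

with $c>0$ independent of $T\ge1$. For $p=1/7$, one finds $x_0\approx0.081$ and $\tilde d\approx0.23$. ∎
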